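\documentclass[nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Exactly Classical Tomograms in Minisuperspace Quantum Cosmology and Quadratic Noether Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noether point symmetries have been proposed as the rule that selects cosmological states with a classical tomogram. We find the exact rule for every analytic two-dimensional minisuperspace. If the model has a null quadratic Noether charge, every classical solution is carried by a state whose tomogram is exactly classical. Otherwise only finitely many Hamilton--Jacobi functions belong to such states. A point symmetry is neither necessary nor sufficient. We list the scalar-tensor and $f(R)$ cosmologies of the first kind, for any spatial curvature, together with their wave functions. We also prove that non-constant polynomial potentials admit no exactly classical state.
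\end{abstract}

\maketitle

\section{Introduction}

Quantum Cosmology has to explain how a wave function on superspace can describe the classical universe we observe. By the Hartle criterion, it does so when it correlates coordinates and momenta as the solutions of the field equations do \cite{hartle,halliwell}. The tomographic representation \cite{mancini,radon} is well suited to this question, since it describes quantum and classical states by objects of the same kind.

Capozziello, Man'ko, Marmo and Stornaiolo \cite{cmms} combined this representation with the selection rule of Ref.~\cite{selection}, according to which Noether symmetries select classical universes. They computed, by stationary phase, the tomograms of three models with a Noether point symmetry. They found a factor $1/|\mu|$ associated with the conserved momentum and argued that the symmetry makes the tomogram classical. Later studies compared quantum and classical tomograms asymptotically \cite{stornaiolo}, and the selection rule remains in use \cite{trinity}.

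A related literature deals with waves for which the WKB approximation is exact \cite{friedlander,makowski,philbin}. In cosmology, such waves have been obtained by imposing conditional symmetries \cite{zampeli}, and those of constant modulus have recently been studied for flat models \cite{maki}. The closest work to ours is by Mostafazadeh \cite{mostafazadeh}. He parametrized the exact WKB solutions of two-dimensional Klein--Gordon equations by four arbitrary functions, and asked which solutions exist when the potential is given. Assuming that the amplitude depends on one null coordinate only, he found the potentials (\ref{tri}) below. He also showed that closed models with potentials $\phi^2$, $\phi^4$ and $\phi^6$ have no solution of that special kind.

Here we prove a converse, with no ansatz on the state and no assumption of symmetry. If infinitely many phases belong to states with a classical tomogram, the model must have a Noether symmetry. In general this symmetry depends on the velocities, and its charge is quadratic in a null momentum. Its existence is also sufficient. As applications, we classify the Friedmann--Robertson--Walker (FRW) models that obey this rule and we answer Mostafazadeh's question for all non-constant polynomial potentials.

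Sec.~II defines classical tomograms. Sec.~III constructs them from quadratic charges and states the main theorem. The converse is proved in Secs.~IV and V. Sec.~VI treats scalar-tensor and $f(R)$ gravity, and Sec.~VII contains the conclusions.

\section{Classical tomograms of cosmological states}

In null coordinates $u,v$, and with a suitable lapse, the constraint of a two-dimensional Lorentzian minisuperspace is ${\cal H}=p_up_v-U(u,v)=0$. We use the Laplace--Beltrami ordering, which in two dimensions does not depend on the coordinates or on the lapse. The Wheeler--DeWitt (WDW) equation is
\begin{equation}\label{wdw}
\hbar^2\Psi_{uv}+U\Psi=0 .
\end{equation}
We work on a rectangle where $U$ is real analytic and does not vanish. Classical solutions are geodesics of the Jacobi metric $U\,du\,dv$, and Noether point symmetries are Killing vectors of this metric \cite{conditional}. Its curvature is a constant multiple of
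\begin{equation}
K=U^{-1}(\ln U)_{uv}.
\end{equation}
Thus $K\equiv0$ exactly when $U$ is a function of $u$ times a function of $v$.

A tomogram refers to a chart $q=(q^1,q^2)$. Let $\psi(q)$ be $\Psi$ times the square root of the Jacobi volume density in that chart. The tomogram ${\cal W}$ is the joint distribution of $X_j=\mu_jq^j+\nu_jp_j$, $j=1,2$. It is determined by
\begin{equation}\label{char}
\int{\cal W}(X,\mu,\nu)\,e^{i(X_1+X_2)}d^2X=\int\psi(q+\hbar\nu/2)\,\psi^*(q-\hbar\nu/2)\,e^{i\mu\cdot q}d^2q .
\end{equation}
A classical ensemble in which momenta and coordinates are exactly correlated has the form $\varrho(q)\delta(p-\pi(q))$, with ${\cal H}(q,\pi(q))=0$. For this ensemble the right-hand side of (\ref{char}) is replaced by $\int\varrho\,e^{i\nu\cdot\pi+i\mu\cdot q}d^2q$. The two tomograms therefore coincide when
\begin{equation}\label{def}
\psi(q+\hbar\nu/2)\,\psi^*(q-\hbar\nu/2)=\varrho(q)\,e^{i\nu\cdot\pi(q)} .
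\end{equation}
This condition needs no normalization and makes sense locally. We say that a smooth, nonvanishing solution of (\ref{wdw}) has a {\it classical tomogram} near a point if, in some chart, (\ref{def}) holds for all nearby $q$ and all small $\nu$.

Put $\Psi=Ae^{iS/\hbar}$. Then (\ref{wdw}) becomes
\begin{equation}\label{polar}
S_uS_v-U=\hbar^2A_{uv}/A,\qquad (A^2S_u)_v+(A^2S_v)_u=0 .
\end{equation}
The first order of (\ref{def}) in $\nu$ gives $\pi=dS$. Hence $S_uS_v=U$, and (\ref{polar}) reduces to
\begin{equation}\label{exact}
S_uS_v=U,\qquad A_{uv}=0,\qquad (AS)_{uv}=0 .
\end{equation}
Conversely, assume (\ref{exact}). Define $q^1=S$ and $dq^2=\frac12A^2(S_udu-S_vdv)$, which is a closed form by (\ref{polar}). Then $dq^1\wedge dq^2=-A^2U\,du\wedge dv$, so $\psi=e^{iq^1/\hbar}$ and (\ref{def}) holds. We have obtained the following.

\begin{proposition}
A solution has a classical tomogram if and only if it satisfies (\ref{exact}). In a suitable chart it is then locally a plane wave, whose tomogram is $1/|\mu_1\mu_2|$.
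\end{proposition}

Eqs.~(\ref{exact}) say that the WKB approximation is exact. As noted in \cite{mostafazadeh}, the last two are solved by
\begin{equation}\label{four}
A=f(u)+g(v),\qquad S=\frac{h(u)+l(v)}{f(u)+g(v)} .
\end{equation}
From now on, a {\it state} is a local solution $(A,S)$ of (\ref{exact}) with $A\neq0$, and $S$ is its {\it phase}. Phases are counted as germs, up to an additive constant.

\section{Quadratic Noether symmetries and the Hartle criterion}

We call a model {\it triangular} if, possibly after exchanging $u$ and $v$,
\begin{equation}\label{tri}
U=B'(u)\,[N(v)B(u)+M(v)] .
\end{equation}
This includes all models with $K\equiv0$. In the coordinates $x=B(u)$, $y=v$, the Lagrangian is ${\cal L}=\dot x\dot y+N(y)x+M(y)$. Under $\delta x=\epsilon\dot y$, $\delta y=0$ it changes by the time derivative of $\epsilon(\dot y^2/2+\int N dy)$. The Noether charge is
\begin{equation}\label{charge}
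I=\tfrac12p_x^2-\int N\,dy .
\end{equation}

More generally, a {\it null quadratic charge} is a function $I=c_1p_u^2+c_2$, or the same with $p_v$, that is conserved on ${\cal H}=0$. Here $c_1\ne0$ and $c_2$ depend on $u,v$. On the constraint surface,
\begin{equation}
\dot I=(c_1)_v\,p_u^3+[(c_1)_uU+2c_1U_u+(c_2)_v]\,p_u+(c_2)_u\,U/p_u .
\end{equation}
So $c_1=c_1(u)$ and $c_2=c_2(v)$. In a coordinate $x(u)$ that makes $c_1$ constant, the remaining condition says that $U_x$ depends only on $v$. Such a charge therefore exists exactly for triangular models. This is the known Jordan-block case of quadratic integrals \cite{bmp}.

For a triangular model, define
\begin{equation}\label{states}
\Psi_I=\frac1w\exp\frac i\hbar\left[wB(u)+\int\frac Mw\,dv\right],\qquad w(v)=\pm\Big(2I+2\int N\,dv\Big)^{1/2}.
\end{equation}
Here $S_u=wB'$ and $S_v=(NB+M)/w$, and all of (\ref{exact}) holds. The function $\Psi_I$ is an eigenfunction of (\ref{charge}). At fixed $y$ it is a plane wave in $x$, so the factor $1/|\mu|$ of \cite{cmms} appears even when $x$ is not cyclic. At a given point $w$ can take any nonzero value, so every classical solution is locally a trajectory of one of these states.

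Conversely, let a state have $A=A(v)$. Then (\ref{four}) gives $S=w(v)h(u)+S_0(v)$ with $w=1/A$. Hence (\ref{tri}) holds with $B=h$, $N=ww'$ and $M=wS_0'$ \cite{mostafazadeh}, and the state has the form (\ref{states}).

Property (\ref{tri}) is preserved by analytic continuation. Indeed, let ${\cal S}$ be the span of the functions $U(\cdot,v)$. Then (\ref{tri}) says that either $\dim{\cal S}=1$, or ${\cal S}$ has a basis $e_1,e_2$ with $e_1e_2'-e_1'e_2=e_1^3$. In the latter case $e_1=B'$ and $e_2=BB'$. For real $U$ this basis can be chosen real, because the Wronskian of a real basis is a constant multiple of $e_1^3$. It is thus enough to establish (\ref{tri}) on a small complex open set.

Our main result is that there is no other way to obtain infinitely many phases.

\begin{theorem}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] At some point, infinitely many phases belong to solutions with a classical tomogram.
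\item[(ii)] Every classical solution is locally a trajectory of a solution with a classical tomogram.
\item[(iii)] The model is triangular.
\item[(iv)] The model has a null quadratic charge.
\end{enumerate}
If $K\not\equiv0$, then at each point all but finitely many of these phases are of the form (\ref{states}), or of that form with $u$ and $v$ exchanged.
\end{theorem}

We have shown that (iv)$\Leftrightarrow$(iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is immediate. The next two sections prove the rest.

\section{The prolongation method}

We first turn (\ref{exact}) into a closed first-order system. Put $P=S_u$, $Q=S_v=U/P$, $D_+=P^{-1}\partial_u$ and $D_-=Q^{-1}\partial_v$. Define
\begin{equation}
\alpha=D_+\ln A,\quad \beta=D_-\ln A,\quad \theta=\alpha+\beta,\quad \delta=\alpha-\beta,\quad \eta=\tfrac12(D_+-D_-)\theta,\quad K_\pm=D_\pm K .
\end{equation}
The last two equations of (\ref{exact}) give $P_v=Q_u=-\theta U$, and therefore
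\begin{equation}\label{comm}
[D_+,D_-]=\theta\,(D_--D_+).
\end{equation}
The equation $A_{uv}=0$ gives $D_-\alpha=\alpha^2$ and $D_+\beta=\beta^2$. From $\ln U=\ln P+\ln Q$ we get $K=2\theta^2-D_+\theta-D_-\theta$, so that
\begin{equation}\label{dtheta}
D_\pm\theta=\theta^2-K/2\pm\eta .
\end{equation}
Applying (\ref{comm}) to $\beta$ and to $\alpha$ determines $D_+\eta$ and $D_-\eta$. Altogether,
\begin{equation}\label{sys}
\begin{aligned}
D_+P&=U_u/U+\theta P, & D_-P&=-\theta P,\\
D_+\alpha&=\alpha^2+2\alpha\beta-K/2+\eta, & D_-\alpha&=\alpha^2,\\
D_+\beta&=\beta^2, & D_-\beta&=\beta^2+2\alpha\beta-K/2-\eta,\\
D_+\eta&=(\alpha+5\beta)\eta+\tfrac12(\theta K-K_+),\quad & D_-\eta&=(5\alpha+\beta)\eta-\tfrac12(\theta K-K_-).
\end{aligned}
\end{equation}
Conversely, for any solution $z=(P,\alpha,\beta,\eta)$ of (\ref{sys}), the forms $dS=Pdu+Qdv$ and $d\ln A=\alpha Pdu+\beta Qdv$ are closed and define a state.

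The system expresses both derivatives of $z$ analytically in terms of $u,v,z$. Hence every state is analytic and is determined by the value of $z$ at one point, up to the constants in $S$ and $\ln A$. We may now let $u$, $v$ and the states be complex.

One more identity follows by applying (\ref{comm}) to $\eta$. With $\Box K=K_{uv}/U$, one has $D_\pm K_\mp=\Box K+\theta K_\mp$. Then (\ref{sys}) gives
\begin{align*}
[D_+,D_-]\eta&=10\eta^2+4\theta\delta\eta+2\theta^2K+\tfrac12K^2+\Box K-\tfrac12(5\alpha+\beta)K_+-\tfrac12(\alpha+5\beta)K_-,\\
\theta(D_--D_+)\eta&=4\theta\delta\eta-\theta^2K+\tfrac12\theta(K_++K_-).
\end{align*}
Every state therefore satisfies
\begin{equation}\label{C}
10\eta^2+3\theta^2K+\tfrac12K^2+\Box K=2\theta(K_++K_-)+\delta(K_+-K_-).
\end{equation}

The derivative along classical trajectories is $D=\frac12(D_++D_-)=d/ds$. We have $Du=1/(2P)$, $Dv=P/(2U)$, $DP=U_u/(2U)$, and
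\begin{equation}\label{ray}
D\theta=\theta^2-K/2,\qquad D\delta=\theta\delta+\eta,\qquad D\eta=3\theta\eta+\tfrac14(K_--K_+).
\end{equation}
Suppose that $K$ is constant. Applying $D$ to (\ref{C}) and eliminating $\eta^2$ gives $K\theta(2\theta^2+K)=0$. If $K\neq0$, then $\theta$ is constant, so (\ref{ray}) gives $K=2\theta^2$. These two relations are incompatible. Thus {\it a model of constant nonzero curvature has no state with a classical tomogram}.

Let ${\cal V}_q\subset\mathbb C^*\times\mathbb C^3$ be the set of values of $z$ at $q$, over all states defined near $q$. This is an algebraic set. To see it, integrate (\ref{sys}) from $z(q)$, first in $u$ and then in $v$. The Taylor coefficients of the result are polynomials in the initial values of $P^{\pm1},\alpha,\beta,\eta$. The set ${\cal V}_q$ is defined by requiring the $u$-equations to hold to all orders. The coefficients of these conditions are polynomials in $1/U$, $U$ and the derivatives of $U$ at $q$.

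The next statement says that the trajectories of a state cannot focus where the curvature is nonzero.

\begin{proposition}
If $K(q)\ne0$, then $\theta$ is bounded on every subset of ${\cal V}_q$ on which $P$ and $1/P$ are bounded.
\end{proposition}

{\it Proof.} The trajectories from $q$ with such initial momenta exist on a common complex disc $|s|<s_0$, on which $K\neq0$. Put $\theta=-J'/J$, where $J''=KJ/2$, $J(0)=1$ and $J'(0)=-\theta(0)$. If $|\theta(0)|$ is large, then $-J/\theta(0)$ is uniformly close to the solution with initial data $(0,1)$. By Rouch\'e's theorem, $J$ has a zero $s_*$ in the disc, and this zero is simple. By (\ref{ray}),
\[
(J^3\eta)'=\tfrac14J^3(K_--K_+),\qquad (J\delta)'=J\eta ,
\]
and (\ref{C}) persists by analytic continuation as $\epsilon=s-s_*\to0$.

If $J^3\eta\ne0$ at $s_*$, then $\eta$ has a triple pole and $\delta=O(\epsilon^{-2})$. Nothing in (\ref{C}) can balance $10\eta^2$. If $J^3\eta=0$ at $s_*$, then $\eta$ is bounded and $\delta=O(\epsilon^{-1})$. Nothing can balance the double pole of $3\theta^2K$. Both cases are impossible. $\blacksquare$

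We need two further tools.

{\it Lifting.} Let ${\cal A}\subset{\cal B}$ be integral domains, with ${\cal B}$ finitely generated over ${\cal A}$. Then there is a nonzero element of ${\cal A}$ such that every homomorphism ${\cal A}\to\mathbb C$ which does not annihilate it extends to ${\cal B}$ (\cite{am}, Proposition 5.23). We apply this to ${\cal B}={\cal O}[P^{\pm1},\alpha,\beta,\eta]$, where $z$ is a state or a holomorphic family of states. Here ${\cal O}$ is a ring of holomorphic functions of $q$ containing the constants, $1/U$, $U$ and the derivatives of $U$. The polynomials defining the sets ${\cal V}_q$ vanish in ${\cal B}$. So a homomorphism that evaluates ${\cal O}$ at $q$ sends $z$ to a point of ${\cal V}_q$.

{\it Continuation.} Let $S$ be holomorphic on a product of two discs, with $S_u,S_v\not\equiv0$, and let (\ref{four}) hold on a smaller product. Writing $h+l=S(f+g)$ for two suitable values of $v$ gives two independent linear equations for $f$ and $h$. Hence $f,h$ extend meromorphically to the first disc. Likewise $g,l$ extend to the second.

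\section{Families of classical tomograms at large momentum}

We now show that Mostafazadeh's ansatz is forced on any continuous family.

\begin{proposition}
Let $K\not\equiv0$, and let $z(u,v,t)$ be a holomorphic family of states with $P_t\not\equiv0$. Then $\alpha\equiv0$ or $\beta\equiv0$.
\end{proposition}

By Sec.~IV, $K$ is not constant. The proof has five steps. We freely shrink the polydisc $\Omega$ in which $(u,v)$ varies.

\medskip
{\it Step 1: the family is algebraic in the momentum.} Let ${\cal O}$ be the ring of holomorphic functions on $\Omega$, and $\mathbb F$ its field of fractions. Since $P_t\not\equiv0$, $P$ is transcendental over $\mathbb F$. Apply lifting with ${\cal A}={\cal O}[P^{\pm1},\theta]$. If $\theta$ were transcendental over $\mathbb F(P)$, then for generic $q$ and $P$ all but finitely many values of $\theta$ would occur in ${\cal V}_q$. This contradicts Proposition 2.

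So $\theta$ has a monic minimal polynomial over $\mathbb F(P)$. By lifting, all its roots occur in ${\cal V}_q$, for generic $q$ and all but finitely many $P$. By Proposition 2 its coefficients have no poles in $\mathbb C^*$, so they are Laurent polynomials in $P$.

If none of them depended on $P$, we would have $\theta_t=0$. Eq.~(\ref{ray}) would then read $\theta_u/(2P)+P\theta_v/(2U)=\theta^2-K/2$, forcing $\theta$ and $K$ to be constant. Hence some root is unbounded as $P\to\infty$ or as $P\to0$. Exchanging $u$ and $v$ replaces $P$ by $U/P$, so we may assume the former.

The field $\mathbb F(P,\theta)$ is closed under $D_\pm$, so it contains $\eta$. It contains $\delta$ by (\ref{C}), since $K_+-K_-=K_u/P-PK_v/U\neq0$. Thus (\ref{comm})--(\ref{ray}) are identities in this field. They hold on every branch of the algebraic function $\theta(u,v,P)$, with
\begin{equation}\label{ops}
D_+=P^{-1}\partial_u+(U_u/U+\theta P)\partial_P,\qquad D_-=(P/U)\partial_v-\theta P\partial_P .
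\end{equation}
Shrink $\Omega$ so that the discriminant and all denominators have no zeros for large $|P|$. On the unbounded branch, $\alpha,\beta,\eta$ are then convergent Laurent series in $\tau=P^{-1/n}$, for some $n\ge1$. These series have holomorphic coefficients and finite principal parts.

\medskip
{\it Step 2: $\theta$ grows linearly.} Call the leading exponent of $P$ in a series its degree, and write $\simeq$ for equality of leading terms. Let $\gamma>0$ be the degree of $\theta$. By (\ref{ops}), $D$ raises degrees by at most one, so (\ref{ray}) gives $\gamma\le1$. Also, if a series $\chi$ has degree $d\neq0$, then $D_+\chi\simeq d\,\theta\chi$.

Suppose that $\gamma<1$. Then (\ref{dtheta}) gives $\eta\simeq(\gamma-1)\theta^2$. The equation $D_+\beta=\beta^2$ shows that either $\beta$ is bounded or $\beta\simeq\gamma\theta$. Hence $b=\lim\beta/\theta$ equals $0$ or $\gamma$. The leading terms of the equation for $D_+\eta$ give $2\gamma=1+4b$, so $b=0$ and $\gamma=1/2$. But then $\eta^2$ has degree $2$, while every other term of (\ref{C}) has degree at most $3/2$. Therefore $\gamma=1$.

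\medskip
{\it Step 3: states that branch along a null line.} Write $\theta=P\hat\theta(u,v,\tau)$. We may assume that $\hat\theta$ is a unit, that is, holomorphic and nonvanishing up to $\tau=0$. The first line of (\ref{sys}) becomes
\begin{equation}
(\hat\theta+\tau^{2n}U_u/U)\,du=-n\tau^{2n-1}d\tau+\tau^{2n}\hat\theta\,U\,dv .
\end{equation}
This equation for $u(\tau,v)$ is integrable by (\ref{comm}), and it is regular at $\tau=0$. For each $u_0$ in a disc, it has a solution $u=u_0+\tau^{2n}\times\text{unit}$. These surfaces foliate a neighbourhood of a point of $\{\tau=0\}$. Each of them defines a state where $\tau\neq0$.

On one such surface, use coordinates $\sigma=\tau\times\text{unit}$ and $v$, with $u=u_0+\sigma^{2n}$. Then $S_\sigma=\sigma^{n-1}\times\text{unit}$ and $S_v=\sigma^n\times\text{unit}$. After subtracting a constant from $S$,
\begin{equation}\label{sing}
S=\sigma^n\times\text{unit},\qquad S_v/S=\text{unit}.
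\end{equation}
By continuation, (\ref{four}) holds with $f,h$ meromorphic at $\sigma=0$. On the other hand, $U$ is unchanged under
\begin{equation}
\sigma\longmapsto\sigma'=e^{i\pi/n}\sigma .
\end{equation}
We distinguish two kinds of surface, according to whether $f$ has a pole at $\sigma=0$.

\medskip
{\it Step 4: if $f$ has a pole, then $\beta=0$ on the surface.} We have $l'=S_v(f+g)+Sg'$. If $l'\equiv0$, then $S_v/S=-g'/(f+g)\to0$, against (\ref{sing}). So the pole has order exactly $n$, and $h=S(f+g)-l$ is regular. Move a constant from $h$ to $l$ so that $h(0)=0$. Then $l$ and $l'$ do not vanish, and we take $l$ as the null coordinate in place of $v$.

With $r=1/f$ we have $S=r(l+h)/(1+rg)$. Since $h$ and $(rh)_r$ tend to zero with $\sigma$,
\[
S_r=l+(rh)_r-2rlg+o(r),\qquad S_l=r\,[1-r(g+lg')+o(r)].
\]
Therefore
\begin{equation}
U=c(\sigma)\,[\,l+(rh)_r-r(3lg+l^2g')+o(r)\,],
\end{equation}
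where $c=rr_u$ is a unit. Since $U$ is holomorphic in $u$ and $u-u_0=O(r^2)$, we also have $U=c(0)\,l+O(r^2)$. Comparing the two expressions,
\[
3lg+l^2g'=\lim_{\sigma\to0}\frac{(rh)_r+l\,[1-c(0)/c(\sigma)]}{r}.
\]
A pointwise limit of affine functions of $l$ is affine. Integrating, and moving a constant from $g$ to $f$, we find
\begin{equation}
g=g_1/l+g_3/l^3
\end{equation}
with constants $g_1,g_3$.

Thus $U=S_uS_l$ is rational in $l$, and its finite nonzero poles are zeros of $f+g$. Any simple zero of $f+g$ with $l\neq-h$ is a pole of order four. But such a pole must also be a zero of $f(\sigma')+g$. This would give $f(\sigma')=f(\sigma)$, whereas $f(\sigma')/f(\sigma)\to-1$. So for small $\sigma\neq0$ there is no such zero.

If $g_3\ne0$, then $f+g$ has three distinct simple zeros, which is impossible. If $g_3=0$ and $g_1\neq0$, its only zero is $-g_1/f$, so $h=g_1/f$. Then $S=l/f$ and $K\equiv0$, which is excluded. Hence $g=0$ and $\beta=0$.

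\medskip
{\it Step 5: $f$ is regular on at most countably many surfaces.} Let $f$ be regular at $\sigma=0$. Then $h+l=S(f+g)\to0$, so $l$ is constant and we may set $l=0$. By (\ref{sing}), $g'/(f+g)$ is a unit. Near a generic $v$ we take $g$ as the null coordinate. With $A=f+g$ and $H=h^2=\sigma^{2n}\times\text{unit}$,
\begin{equation}\label{caseB}
U=-\frac{H_u}{2A^3}+\frac{Hf_u}{A^4}.
\end{equation}
As a function of $g$, this has a single pole. The position of the pole and the coefficient of $A^{-3}$ are unchanged under $\sigma\mapsto\sigma'$. So $f$ and $H$ are holomorphic in $u$, and $H$ has a simple zero at $u_0$. Moreover $f_u\not\equiv0$, since $K\not\equiv0$. Putting $\xi=2Hf_u/H_u$, we get
\begin{equation}\label{KB}
UK=\frac{4f_u}{A^2}-\frac{f_u-\xi_u}{(A-\xi)^2}.
\end{equation}

At $u=u_0$ we have $\xi=0$ and $\xi_u=2f_u$. There $U=-H_u/(2A^3)$ and $K=-10f_uA/H_u$. In terms of $\partial_\lambda=U^{-1}\partial_v$, which does not depend on the choice of $v$, it follows that
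\begin{equation}\label{three}
KK_{\lambda\lambda}=3K_\lambda^2
\end{equation}
on the line $u=u_0$.

If this happened for uncountably many $u_0$, then (\ref{three}) would hold identically. Fix one such surface and a nearby $u$ with $Hf_u\neq0$. Then (\ref{three}) is an identity between rational functions of $A$. As $A\to0$, Eqs.~(\ref{caseB}) and (\ref{KB}) give $U\sim Hf_uA^{-4}$ and $K\sim4A^2/H$. Hence $KK_{\lambda\lambda}/K_\lambda^2\to5/2$, a contradiction.

By Steps 4 and 5, $\beta$ vanishes on uncountably many surfaces of the foliation, and so on the whole branch. It is then the zero element of $\mathbb F(P,\theta)$, and it vanishes for the original family. $\blacksquare$

\medskip
We can now complete the proof of Theorem 1. If $K\equiv0$, the model is triangular. Let $K\not\equiv0$. The set ${\cal V}_q$ has finitely many irreducible components, and the Taylor coefficients of $P,\alpha,\beta$ are regular functions on it.

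Consider a component on which the phase is not constant. A dense set of its points lie on holomorphic discs along which the phase varies. By Proposition 3 these states have $\alpha\beta\equiv0$, and by continuity so do all states of the component. Their amplitudes depend on one null coordinate only. By Sec.~III they have the form (\ref{states}), and the model is triangular. Each of the other components contributes a single phase. This proves Theorem 1. It also shows that a non-triangular model has only finitely many complex phases at each point.

The argument applies equally to a positive definite minisuperspace, as arises for a phantom field. There $v=\bar u$ and $U>0$. A real amplitude that depends only on $u$, or only on $\bar u$, is constant, and this gives $\theta=K=0$. Flat metrics, on the other hand, carry plane waves. So {\it in the definite case there are infinitely many phases if and only if the Jacobi metric is flat}.

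\section{Minisuperspace models from scalar-tensor and fourth-order gravity}

Consider a scalar-tensor or $f(R)$ cosmology with a canonical scalar $\phi$ in the Einstein frame. Passing to that frame changes only the coordinates and the lapse, so it does not affect (\ref{wdw}). Choose units in which $\dot a^2/a^2=\dot\phi^2+V(\phi)-k/a^2$. With $u=\ln a+\phi$ and $v=\ln a-\phi$,
\begin{equation}\label{frw}
U=e^{3(u+v)}\,V\Big(\frac{u-v}2\Big)-k\,e^{2(u+v)},\qquad (\partial_u+\partial_v-6)U=2k\,e^{2(u+v)} .
\end{equation}
For $f(R)$ gravity, $p=f'(R)=e^{2\phi}$ and $V\propto W(p)/p^2$, where $W=pR-f(R)$. Exchanging $u$ and $v$ amounts to $\phi\to-\phi$, or to $W(p)\to p^4W(1/p)$.

Suppose that (\ref{tri}) holds. We can take $B'\in{\cal S}$. By (\ref{frw}), the finite-dimensional space ${\cal S}+\mathbb Re^{2u}$ is invariant under $\partial_u$. So $B'$ and $V$ are exponential polynomials.

If $B'$ has a complex zero $u_1$, then $U(u_1,v)\equiv0$. This forces $k\neq0$ and $V\propto e^{2\phi}$, for which $K\equiv0$. Otherwise, Hadamard's factorization theorem gives $B'\propto e^{mu}$ with $m$ real. Then (\ref{tri}) is equivalent to ${\cal S}\subset{\cal S}_m$, where
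\[
{\cal S}_m=\mathrm{span}\{e^{mu},e^{2mu}\}\quad(m\ne0),\qquad {\cal S}_0=\mathrm{span}\{1,u\}.
\]
Since ${\cal S}_m$ is invariant under $\partial_u$, Eq.~(\ref{frw}) shows that this holds exactly when $ke^{2u}$ and $e^{3u}V((u-v)/2)$ both belong to ${\cal S}_m$. For $k\neq0$ this requires $m=1$ or $m=2$. We have proved the following classification.

\begin{theorem}
Up to $\phi\to-\phi$, the models (\ref{frw}) with analytic $V$ that satisfy the conditions of Theorem 1 are exactly those of Table I.
\end{theorem}

\begin{table}[h]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$k$ & $V(\phi)$ & $W(p)$ & $B$ & $N$ & $M$\\ \hline
$0$ & $V_1e^{(2m-6)\phi}+V_2e^{(4m-6)\phi}$ & $W_1p^{m-1}+W_2p^{2m-1}$ & $e^{mu}/m$ & $mV_2e^{(6-2m)v}$ & $V_1e^{(6-m)v}$\\ \hline
$0$ & $(V_1+V_2\phi)e^{-6\phi}$ & $(W_1+W_2\ln p)/p$ & $u$ & $V_2e^{6v}/2$ & $(V_1-V_2v/2)e^{6v}$\\ \hline
any & $V_1e^{-2\phi}+V_2e^{2\phi}$ & $W_1p+W_2p^3$ & $e^{2u}/2$ & $2V_2e^{2v}$ & $V_1e^{4v}-ke^{2v}$\\ \hline
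any & $V_1e^{-4\phi}+V_2e^{-2\phi}$ & $W_1+W_2p$ & $e^u$ & $V_2e^{4v}-ke^{2v}$ & $V_1e^{5v}$\\ \hline
\end{tabular}
\caption{FRW models in which every classical solution is carried by a classical tomogram ($m\neq0$). The wave functions are given by (\ref{states}). The last row yields an $f(R)$ theory in its reflected form, $W=W_1p^4+W_2p^3$.}
\end{table}

Potentials of these types are known to be classically integrable \cite{fss,fermi,paliathanasis}. Theorem 2 identifies them as the only ones with infinitely many exactly classical phases. The three models of \cite{cmms} have a factorized $U$, so they all belong to the subclass $K\equiv0$.

{\it A point symmetry is not necessary.} Take $f(R)\propto R^{4/3}$ with $k\ne0$, so that $W\propto p^4$. This is the reflected last row with $V_2=0$. In the coordinates $x=e^u$, $y=e^{2v}/2$, the Jacobi metric is proportional to $(x+Cy^{3/2})\,dx\,dy$, with $C\neq0$. A Killing vector has the form $\zeta_1(x)\partial_x+\zeta_2(y)\partial_y$ and satisfies
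\[
(\zeta_1'+\zeta_2')(x+Cy^{3/2})+\zeta_1+\tfrac32Cy^{1/2}\zeta_2=0 .
\]
Applying $\partial_x\partial_y$ shows that $\zeta_1''$ is constant, and applying $\partial_x^2$ shows that it is zero. Write $\zeta_1=a_0+a_1x$. The coefficient of $x$ gives $\zeta_2=b_0-2a_1y$. What remains is $a_0+\frac32Cb_0y^{1/2}-4Ca_1y^{3/2}=0$, so the vector vanishes. This model has no Noether point symmetry, although each of its classical solutions is carried by a classical tomogram.

{\it A point symmetry is not sufficient.} A constant $V\ne0$ with $k\ne0$ has the symmetry $\partial_\phi$, but it is not in Table I, so it has at most finitely many phases. The minisuperspace $U=(u-v)^{-2}$ has three Killing vectors and $K=-2$. By Sec.~IV it has no classical tomogram at all.

In general the finite set of phases need not be empty. For example, the non-triangular model $U=-(u-v)^{-4}$ has the state $A=u-v$, $S=1/(u-v)$. Finiteness can, however, be used to exclude isolated states as well.

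\begin{theorem}
If $V$ is a non-constant polynomial, then for any $k$ no solution of the WDW equation has a classical tomogram.
\end{theorem}

{\it Proof.} Suppose that a state exists. By Theorem 2 the model is not triangular, so $f'g'\not\equiv0$ in (\ref{four}).

Let ${\cal O}$ be the $\mathbb C$-algebra generated by $1/U$, $U$ and the derivatives of $U$. Its elements are meromorphic on $\mathbb C^2$ and invariant under $T:(u,v)\mapsto(u+2\pi i,v+2\pi i)$. If $P$ were transcendental over ${\cal O}$, lifting would give infinitely many values of $P$ in a generic ${\cal V}_q$. This is excluded by Sec.~V. So $P$ is a root of a polynomial with $T$-periodic coefficients. It can be continued along any path that avoids a proper $T$-invariant analytic set.

Choose such a path from a generic $q$ to $Tq$, and follow its successive translates. This permutes the roots, so after some number $L$ of steps $P$ returns to itself. Then $S$ returns to $S+c$, with $c$ constant. The functions in (\ref{four}) continue meromorphically along the way.

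The amplitudes belonging to a given phase form a vector space. Its dimension is at most two, since by (\ref{sys}) an amplitude is determined by $A$ and $A\delta$ at a generic point. We may therefore choose $A$ to be an eigenvector of the continuation, with eigenvalue $\kappa\ne0$. Then
\begin{equation}\label{mono}
f\mapsto\kappa f+d_1,\qquad h\mapsto\kappa(h+cf)+d_2
\end{equation}
with constants $d_1,d_2$. If $\kappa$ is a root of unity, we replace $L$ by a multiple so that $\kappa=1$.

Now continue in $u$ alone, $j$ times, keeping $v$ fixed. Let $(f_j,h_j)$ be the $j$-th iterate of (\ref{mono}), and put $S_j=(h_j+l)/(f_j+g)$. Then
\begin{equation}\label{shift}
\partial_uS_j\,\partial_vS_j=U(u+2\pi iLj,v),\qquad j=0,1,2,\dots
\end{equation}
The right-hand side is a non-constant polynomial in $j$. Its leading coefficient is a constant multiple of $e^{3(u+v)}$. There are three cases.

(a) $\kappa$ is not a root of unity. Moving constants between $f,h$ and $g,l$, we may take $d_1=d_2=0$. Then $(f_j,h_j)=\kappa^j(f,h+jcf)$. The sequences $j$ and $\kappa^j$ are algebraically independent, so (\ref{shift}) still holds when $\kappa^j$ is replaced by $0$. Its left-hand side then vanishes, which is a contradiction.

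(b) $\kappa=1$ and $d_1\neq0$. Then $f_j=f+jd_1$, $h_j=O(j^2)$ and $h_j'=h'+jcf'$. It follows that $S_j=O(j)$ and that both its derivatives are bounded in $j$. This contradicts (\ref{shift}).

(c) $\kappa=1$ and $d_1=0$. Then $S_j=S+j\rho$, where $\rho=(cf+d_2)/(f+g)$. By (\ref{shift}), $(c,d_2)\ne(0,0)$. The leading coefficient of the left-hand side is therefore
\[
\rho_u\rho_v=-\frac{f'g'\,(cf+d_2)(cg-d_2)}{(f+g)^4}\not\equiv0 .
\]
It must be proportional to $e^{3(u+v)}$. Applying $\partial_u\partial_v$ to its logarithm gives $f'g'\equiv0$, again a contradiction. $\blacksquare$

\section{Discussion and conclusions}

For analytic two-dimensional minisuperspaces, we have replaced the approximate relation of \cite{cmms} between tomograms and symmetries by an exact equivalence. All classical solutions are carried by classical tomograms precisely when the model has a null quadratic Noether charge. The eigenfunctions (\ref{states}) of that charge then realize the Hartle criterion for every value of $\hbar$. Without such a charge, only finitely many phases are possible at each point. Table I lists the FRW models of the first kind. Theorem 3 extends the negative result of \cite{mostafazadeh} to all amplitudes, all non-constant polynomial potentials and all values of $k$. In particular, it covers the massive scalar field.

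The results are local, hold where $U\neq0$, and refer to the Laplace--Beltrami ordering. They concern exact equality with an ensemble that has one momentum at each point, and they do not restrict approximate classical behaviour. We have not classified the isolated states of a general non-triangular model. The proof also relies on the two null directions of a surface, so minisuperspaces of higher dimension will need a different argument.

\end{document}
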